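\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\On}{\Omega_n}
\newcommand{\Ln}{\Lambda_n}
\newcommand{\mun}{\mu^n_{a,b}}
\DeclareMathOperator{\mix}{mix}
\DeclareMathOperator{\Beta}{Beta}

\title[Exact thermalization of the noisy voter model]
{Exact thermalization and convergence to equilibrium of the noisy voter model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aljovin, Jara and Xiang showed that the noisy voter model on the complete graph
with $n$ vertices forgets the initial positions of its particles abruptly, at
times of order $\frac12\log n$, and then approaches equilibrium gradually, at
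times of order $n$, following a Wright--Fisher diffusion. We give short,
self-contained proofs of these results. The cut-off profile for thermalization
follows from an identity valid for every $n$ and $t$: if two configurations have
the same number of particles, then the Kantorovich distance between their laws
at time $t$ is their Hamming distance times $e^{-(1+(a+b)/n)t}$, where $a,b$ are
the noise parameters. The proof only involves exchanging two sites. We also
recover the diffusion approximation of the density, with an explicit constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
On the complete graph, the noisy voter model relaxes in two stages, described in
Kantorovich distance by the two theorems of Aljovin, Jara and Xiang \cite{AJX}.
The first stage is \emph{thermalization}: the chain started from a configuration
$\sigma$ becomes close to the chain started from a uniform rearrangement of
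$\sigma$. This happens with cut-off, with profile $2e^{-\tau}$
\cite[Theorem 4.1]{AJX}. In the second stage the density of particles follows a
Wright--Fisher diffusion \cite[Theorem 3.1]{AJX}. This determines the profile of
convergence to equilibrium, which has no cut-off.

We prove both theorems in full, without using any result of \cite{AJX}. The main
simplification concerns thermalization, whose proof takes up most of that paper.
It goes through moment bounds for local densities, three quantitative central
limit theorems and an asymptotic analysis of Ornstein--Uhlenbeck processes. We
show that the distance in question can be computed exactly, in less than a page
(Theorem \ref{exact}). The formula also gives the rate of convergence to the
profile, and it enlarges the range of initial densities.

\subsection{Noisy voter model}
In the voter model \cite{CS,HL}, individuals repeatedly copy the opinion of a
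random neighbor. Granovsky and Madras \cite{GM} added spontaneous changes of
opinion, which make the dynamics ergodic. On the complete graph the resulting
chain is the two-type Moran model with mutation. We work in the regime of weak
noise, in which each individual copies at rate one and mutates at a rate of
order $1/n$.

\subsection{Mixing properties}
For noise of order one, Cox, Peres and Steif \cite{CPS} proved cut-off in total
variation from the worst initial condition. Caddeo and Lubetzky \cite{CL} treated
arbitrary initial conditions on bounded-degree graphs of subexponential growth.
Pymar and Rivera \cite{PR} studied the equilibrium law of the density for a range
of noise intensities. Error bounds for the Wright--Fisher approximation, for
smooth test functions, go back to Ethier and Norman \cite{EN}; see \cite{GGP} for
the Moran model.

The closest precedent for our treatment of thermalization is the coupling of
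Levin, Luczak and Peres \cite[Lemma 2.9]{LLP} for the Curie--Weiss model. It
matches the disagreeing sites of two configurations with the same magnetization,
and it contracts their Hamming distance. The observation made here is that, for
the noisy voter model, such a matching contracts at a constant rate and is
optimal at all times.

\subsection{Main ideas}
Take an empty site and an occupied site. If there are $X$ particles, these sites
flip at rates $(a+X)/n$ and $(b+n-X)/n$. The sum of the two rates does not depend
on $X$. Hence the two sites first agree at an exponential time, and from then on
it no longer matters which of them was occupied. Chaining exchanges of two sites,
as in path coupling \cite{BD}, bounds the distance from above. A linear test
function gives the same value as a lower bound. The first moments behind this
lower bound also appear in \cite{AJX}, as the shift between two Gaussian vectors.

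For the density we keep the scheme of \cite{EN} and \cite{AJX}: compare
generators, commute derivatives with the semigroup, and smooth the test function.
Here the gain is only in the execution. We work with polynomials, so that no
theory of degenerate parabolic equations is needed, and we write the generator of
the chain as a finite difference scheme, so that its error is immediate.

The profile of convergence to equilibrium needs even less. In Section
\ref{sampling} we get a sufficient estimate, with no Taylor expansion or
smoothing, from the classical fact that the Moran model is a binomial sample of
the Wright--Fisher diffusion (see \cite{DK} and \cite[Section 3]{Kas}).

\section{Notation and results}

\subsection{The noisy voter model}
Fix $a,b>0$. Let $\Ln:=\{1,\dots,n\}$ and $\On:=\{0,1\}^{\Ln}$. For $\eta\in\On$,
write $X(\eta):=\sum_x\eta_x$ for the number of particles and
$M(\eta):=X(\eta)/n$ for their density. Let $\eta^x$ be $\eta$ with the value at
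$x$ flipped, and let $\eta^{x,y}$ be $\eta$ with the values at $x$ and $y$
exchanged. The noisy voter model is the Markov chain $(\eta(t);t\ge0)$ with
generator
\[
L_nf(\eta):=\frac1n\sum_{x\in\Ln}
\big[(1-\eta_x)(a+X(\eta))+\eta_x(b+n-X(\eta))\big]\big(f(\eta^x)-f(\eta)\big).
\]
Let $P_t:=e^{tL_n}$. When the chain starts from a law $\nu$ or a configuration
$\sigma$, we denote its law at time $t$ by $\nu P_t$ or $\sigma P_t$, and
expectations by $\bb E^\nu$ or $\bb E^\sigma$. We write $u(\sigma)$ for the
uniform law on $\{\eta\in\On; X(\eta)=X(\sigma)\}$.

Three properties can be read off from the generator. First, the dynamics is
invariant under permutations of the sites. Second, $M_t:=M(\eta(t))$ is itself a
birth-and-death chain. Third,
\begin{equation}\label{drift}
L_n\eta_x=\frac{a+X}{n}-\kappa\,\eta_x,
\qquad\text{where}\quad \kappa:=1+\frac{a+b}{n}.
\end{equation}

Let $\beta_p$ be the product Bernoulli measure of density $p$ on $\On$, and let
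$x_\infty$ have law $\Beta(a,b)$. By detailed balance, the invariant measure of
the chain is the mixture $\mun:=\bb E[\beta_{x_\infty}]$.

\subsection{The Kantorovich distance}
For probability measures $\mu,\nu$ on a compact metric space, let
\[
d_K(\mu,\nu):=\sup\Big\{\Big|\int f\,d\mu-\int f\,d\nu\Big|\,;\
f\text{ is $1$-Lipschitz}\Big\}.
\]
By Kantorovich--Rubinstein duality, this is also the minimum of the expected
distance over all couplings of $\mu$ and $\nu$. The distance between two random
variables means the distance between their laws. We use the usual distance on
$[0,1]$, and the Hamming distance $H(\eta,\xi):=\sum_x|\eta_x-\xi_x|$ on $\On$.
Normalizing factors are always written explicitly. The supremum norm on $[0,1]$
is denoted by $\|\cdot\|$.

\subsection{Mixing times and sharp convergence}
Let $(x_t(m);t\ge0)$ be the Wright--Fisher diffusion, that is, the
$[0,1]$-valued solution of
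\[
dx_t=\big(a(1-x_t)-bx_t\big)\,dt+\sqrt{2x_t(1-x_t)}\,dB_t,\qquad x_0=m.
\]
Theorem \ref{density} compares $M_{nt}$ with this diffusion, and Theorem
\ref{exact} computes the distance between $\sigma P_t$ and $u(\sigma)P_t$. The two
sections containing these theorems can be read in either order. To describe the
convergence to equilibrium, set $\mc G(t;m):=d_K(x_t(m),x_\infty)$ and
\[
t^n_{\mix}(\varepsilon;\sigma):=
\inf\big\{t\ge0;\ \tfrac1n d_K(\sigma P_t,\mun)\le\varepsilon\big\}.
\]

\begin{corollary}\label{profile}
For all $n\ge1$, $t\ge0$ and $\sigma\in\On$,
\begin{equation}\label{prof}
-\frac{3}{2\sqrt n}\le\frac1n\,d_K(\sigma P_{nt},\mun)-\mc G(t;M(\sigma))
\le\frac{3}{2\sqrt n}+\frac{e^{-nt}}2 .
\end{equation}
Suppose that $\sigma^n\in\On$, that $M(\sigma^n)\to m$ and that
$0<\varepsilon<\mc G(0;m)$. Then $t^n_{\mix}(\varepsilon;\sigma^n)/n$ converges to
the unique solution $t_\varepsilon$ of $\mc G(t;m)=\varepsilon$. Since
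$t_\varepsilon$ is strictly decreasing in $\varepsilon$, there is no cut-off.
\end{corollary}

The proof is given in Section \ref{proofprofile}.

\section{The convergence of the density of particles}

\subsection{The diffusion approximation}
The following is \cite[Theorem 3.1]{AJX}, with an explicit constant.

\begin{theorem}\label{density}
For all $n\ge1$, $t\ge0$ and all initial conditions $\sigma\in\On$,
\[
d_K\big(M_{nt},x_t(M_0)\big)\le(3+a+b)\,\frac{\min\{1,t^{1/4}\}}{\sqrt n}.
\]
\end{theorem}

Let $\mc D_n$ be the generator of $(M_{nt};t\ge0)$. For the diffusion, write
\[
\mc A_{a,b}f(m):=m(1-m)f''(m)+\big(a(1-m)-bm\big)f'(m),
\qquad S_tf(m):=\bb E[f(x_t(m))].
\]
The proof uses the two short lemmas that follow it.

\begin{proof}
We may assume that $t>0$. Put $r:=\min\{1,t\}$ and let $f$ be a polynomial. By
Lemma \ref{reg}, the derivative of $s\mapsto\bb E^\sigma[S_{t-s}f(M_{ns})]$ is
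$\bb E^\sigma[(\mc D_n-\mc A_{a,b})S_{t-s}f(M_{ns})]$. Bound it with Lemmas
\ref{disc} and \ref{reg}, noting that the decay rates in Lemma \ref{reg} exceed
$1$ for $k=2$ and $k=4$. Since $\int_0^te^{-(t-s)}ds\le r$, we get
\begin{equation}\label{smooth}
\big|\bb E^\sigma[f(M_{nt})]-\bb E[f(x_t(M_0))]\big|
\le r\Big(\frac{(a+b)\|f''\|}{2n}+\frac{\|f^{(4)}\|}{48n^2}\Big).
\end{equation}
Polynomials are dense in $\mc C^4([0,1])$, so \eqref{smooth} holds on that space.

Now let $f$ be $1$-Lipschitz, extended to $\bb R$ by constants on both sides. Let
$f_\delta(m):=\bb E[f(m+\delta Z)]$, where $\delta>0$ and $Z$ is standard
Gaussian. Then $\|f-f_\delta\|\le\delta$. Putting one derivative on $f$ and the
others on the Gaussian density gives
\[
\|f_\delta''\|\le\frac{\bb E|Z|}{\delta}\le\frac1\delta,
\qquad
\|f_\delta^{(4)}\|\le\frac{\bb E|Z^3-3Z|}{\delta^3}\le\frac{\sqrt6}{\delta^3}.
\]
Applying \eqref{smooth} to $f_\delta$, we obtain
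\[
d_K\big(M_{nt},x_t(M_0)\big)
\le2\delta+\frac{(a+b)r}{2n\delta}+\frac{r}{16n^2\delta^3}.
\]
For $\delta=r^{1/4}n^{-1/2}$, the right-hand side is at most $(3+a+b)\delta$.
\end{proof}

\subsection{The discrete approximation}

\begin{lemma}\label{disc}
For every $g\in\mc C^4([0,1])$ and every $m\in\{0,\frac1n,\dots,1\}$,
\[
|\mc D_ng(m)-\mc A_{a,b}\,g(m)|
\le\frac{(a+b)\|g''\|}{2n}+\frac{\|g^{(4)}\|}{48n^2}.
\]
\end{lemma}

\begin{proof}
Let $h:=1/n$. When there are $X=nm$ particles, $M_{nt}$ jumps by $h$ at rate
$(n-X)(a+X)$ and by $-h$ at rate $X(b+n-X)$. Thus
\[
\begin{split}
\mc D_ng(m)={}&m(1-m)\,\frac{g(m+h)-2g(m)+g(m-h)}{h^2}\\
&+a(1-m)\,\frac{g(m+h)-g(m)}{h}-bm\,\frac{g(m)-g(m-h)}{h},
\end{split}
\]
where any quotient that involves a point outside $[0,1]$ has coefficient zero.
The first quotient is within $h^2\|g^{(4)}\|/12$ of $g''(m)$, and the other two
are within $h\|g''\|/2$ of $g'(m)$.
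\end{proof}

\subsection{Regularity of the semigroup}

\begin{lemma}\label{reg}
If $f$ is a polynomial, then $S_tf=e^{t\mc A_{a,b}}f$ is a polynomial, and
\[
\|(S_tf)^{(k)}\|\le e^{-k(a+b+k-1)t}\,\|f^{(k)}\|\qquad\text{for all }k\ge0.
\]
\end{lemma}

\begin{proof}
The operator $\mc A_{a,b}$ does not raise degrees, so $e^{t\mc A_{a,b}}$ is
defined on polynomials as a matrix exponential. It\^o's formula for
$(e^{(t-s)\mc A_{a,b}}f)(x_s)$ shows that $e^{t\mc A_{a,b}}f=S_tf$. In particular,
$e^{t\mc A_{a,b}}$ does not increase $\|\cdot\|$, whatever the values of $a,b>0$.
Differentiation gives $(\mc A_{a,b}f)'=(\mc A_{a+1,b+1}-a-b)f'$, and therefore
\[
(e^{t\mc A_{a,b}}f)'=e^{-(a+b)t}\,e^{t\mc A_{a+1,b+1}}f'.
\]
Iterating this identity $k$ times proves the bound.
\end{proof}

\subsection{Binomial sampling}\label{sampling}
The proof of Theorem \ref{density} is now complete. If one does not ask for the
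factor $t^{1/4}$ at short times, there is a more direct argument, whose constant
does not depend on $a$ or $b$. It is all that Corollary \ref{profile} requires.

\begin{proposition}\label{binomial}
For all $n\ge1$, $t\ge0$ and $\sigma\in\On$, we have
$d_K(M_{nt},x_t(M_0))\le1/\sqrt n$.
\end{proposition}

\begin{proof}
For $f:\On\to\bb R$, let $\mc Bf$ be the polynomial $p\mapsto\int f\,d\beta_p$.
Take $f=\prod_{x\in I}\eta_x$ with $|I|=k\ge1$, so that $\mc Bf(p)=p^k$. By
\eqref{drift},
\[
nL_nf=\sum_{x\in I}\big(a+X-(n+a+b)\eta_x\big)\prod_{y\in I\setminus\{x\}}\eta_y .
\]
Given that $k-1$ specified sites are occupied, $X$ has mean $k-1+(n-k+1)p$ under
$\beta_p$. Hence
\[
\mc B(nL_nf)(p)=k(a+k-1)p^{k-1}-k(a+b+k-1)p^k=\mc A_{a,b}\,p^k .
\]
These products and the constants span all functions on $\On$. Thus
$\mc B\,nL_n=\mc A_{a,b}\,\mc B$, and so $\mc BP_{nt}=S_t\mc B$. In other words,
$\beta_mP_{nt}=\bb E[\beta_{x_t(m)}]$.

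Let $m:=M(\sigma)$, and let $M'_t$ be the density of the chain started from
$\beta_m$. Since
\begin{equation}\label{bin}
\int|M-p|\,d\beta_p\le\sqrt{\frac{p(1-p)}n}\le\frac1{2\sqrt n},
\end{equation}
we have $d_K(M'_{nt},x_t(m))\le1/(2\sqrt n)$. Next, run the birth-and-death chains
$M_t$ and $M'_t$ independently until they meet, and together afterwards. Their
difference never changes sign, and $nL_nM=a-(a+b)M$ by \eqref{drift}. Therefore
\[
\bb E|M_{nt}-M'_{nt}|=e^{-(a+b)t}\,\bb E|m-M'_0|\le\frac1{2\sqrt n},
\]
again by \eqref{bin}. The triangle inequality concludes the proof.
\end{proof}

\section{Thermalization}

Recall that $\kappa=1+(a+b)/n$.

\begin{theorem}\label{exact}
Let $\sigma\in\On$, and let $\nu$ be a probability measure on the configurations
with $X(\sigma)$ particles. For every $t\ge0$,
\begin{equation}\label{identity}
d_K(\sigma P_t,\nu P_t)=e^{-\kappa t}\int H(\sigma,\xi)\,\nu(d\xi).
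\end{equation}
In particular, with $m:=M(\sigma)$,
\begin{equation}\label{uniform}
d_K(\sigma P_t,u(\sigma)P_t)=2n\,m(1-m)\,e^{-\kappa t}.
\end{equation}
\end{theorem}

The cut-off profile follows by substitution. The next statement is
\cite[Theorem 4.1]{AJX}, with the hypothesis $\alpha<\frac13$ weakened to
$\alpha<\frac12$.

\begin{corollary}\label{cutoff}
Fix $\alpha<\frac12$ and $\tau\in\bb R$. Let $B_n^\alpha$ be the set of
$\sigma\in\On$ with $M(\sigma)(1-M(\sigma))\ge n^{-\alpha}$, and put
$t_n:=\frac12\log n+\log\big(M(\sigma)(1-M(\sigma))\big)+\tau$. Then
\[
\sup_{\sigma\in B_n^\alpha}
\Big|\frac1{\sqrt n}\,d_K(\sigma P_{t_n},u(\sigma)P_{t_n})-2e^{-\tau}\Big|
=\mc O\Big(\frac{\log n}{n}\Big).
\]
\end{corollary}

\begin{proof}
For $n$ large, $0\le t_n\le\frac12\log n+\tau$ for all $\sigma\in B_n^\alpha$. By
\eqref{uniform}, the normalized distance equals $2e^{-\tau}e^{-(a+b)t_n/n}$.
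\end{proof}

The condition on $\alpha$ serves only to ensure that $t_n\ge0$.

\subsection{Exchanging two sites}

\begin{lemma}\label{swap}
If $f:\On\to\bb R$ is $1$-Lipschitz and $\sigma_x\ne\sigma_y$, then
\[
|P_tf(\sigma)-P_tf(\sigma^{x,y})|\le2e^{-\kappa t}\qquad\text{for all }t\ge0.
\]
\end{lemma}

\begin{proof}
Let $g(\eta):=f(\eta)-f(\eta^{x,y})$, so that $|g|\le2$. By permutation
invariance,
\[
P_sg(\eta)=P_sf(\eta)-P_sf(\eta^{x,y}),
\]
and this vanishes whenever $\eta_x=\eta_y$. Start the chain from $\sigma$, and let
$T$ be the first time at which the sites $x$ and $y$ have the same value. By the
strong Markov property at $T$,
\[
P_tf(\sigma)-P_tf(\sigma^{x,y})=\bb E^\sigma[g(\eta(t))]
=\bb E^\sigma\big[g(\eta(t))\,\mathbf 1_{\{T>t\}}\big].
\]
Before time $T$, one of the two sites is empty and the other is occupied, and a
flip at either of them makes them agree. Whatever the rest of the configuration,
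such a flip occurs at rate
\[
\frac{a+X}{n}+\frac{b+n-X}{n}=\kappa .
\]
So the event $\{T>t\}$ has probability $e^{-\kappa t}$.
\end{proof}

\subsection{Proof of Theorem \ref{exact}}
\emph{Upper bound.} A configuration $\xi$ with $X(\xi)=X(\sigma)$ is obtained from
$\sigma$ by $H(\sigma,\xi)/2$ exchanges of an occupied site with an empty one. By
Lemma \ref{swap}, every $1$-Lipschitz function $f$ satisfies
\[
|P_tf(\sigma)-P_tf(\xi)|\le e^{-\kappa t}H(\sigma,\xi).
\]
Integrating with respect to $\nu(d\xi)$ gives the upper bound in \eqref{identity}.

\emph{Lower bound.} The number of particles is a Markov chain, and it has the same
initial value under $\nu$ and under $\sigma$. It therefore has the same mean at
all times. By \eqref{drift}, the difference
$D_x(t):=\bb E^\nu[\eta_x(t)]-\bb E^\sigma[\eta_x(t)]$ solves $D_x'=-\kappa D_x$.
The function
\[
f(\eta):=H(\sigma,\eta)=\sum_{x\in\Ln}\big(\sigma_x+(1-2\sigma_x)\eta_x\big)
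\]
is $1$-Lipschitz and affine, and it vanishes at $\sigma$. Hence
\[
d_K(\sigma P_t,\nu P_t)\ge\bb E^\nu[f(\eta(t))]-\bb E^\sigma[f(\eta(t))]
=e^{-\kappa t}\int f\,d\nu ,
\]
which proves \eqref{identity}.

Finally, under $u(\sigma)$ each site is occupied with probability $m$. The mean of
$H(\sigma,\cdot)$ is then $nm\cdot(1-m)+n(1-m)\cdot m$, which gives
\eqref{uniform}. \qed

\subsection{Proof of Corollary \ref{profile}}\label{proofprofile}
Let $M_\infty$ be the density under $\mun$, and put
$\Delta:=d_K(M_{nt},M_\infty)$. Since $M$ is $\frac1n$-Lipschitz,
$\frac1nd_K(\sigma P_{nt},\mun)\ge\Delta$.

For the reverse bound, note that $u(\sigma)P_{nt}$ and $\mun$ are invariant under
permutations of the sites. Couple their numbers of particles $K,K'$ optimally,
order the sites uniformly at random and independently of $(K,K')$, and fill the
first $K$, respectively $K'$, sites. This standard coupling (compare
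\cite[Lemma 4.2]{AJX}) has Hamming distance $|K-K'|$. As $M_{nt}$ has the same law
under $\sigma$ and under $u(\sigma)$, we get
$\frac1nd_K(u(\sigma)P_{nt},\mun)\le\Delta$. Together with \eqref{uniform}, this
yields
\[
\Delta\le\tfrac1n\,d_K(\sigma P_{nt},\mun)\le\Delta+\tfrac12e^{-nt}.
\]
By Proposition \ref{binomial} and \eqref{bin},
$|\Delta-\mc G(t;M(\sigma))|\le\frac1{\sqrt n}+\frac1{2\sqrt n}$. This proves
\eqref{prof}.

It remains to invert $\mc G$. Polynomial test functions suffice in the definition
of $d_K$ on $[0,1]$, because a $1$-Lipschitz function is the uniform limit of its
Bernstein polynomials, which are $1$-Lipschitz. Also,
$\bb E[S_sf(x_\infty)]=\bb E[f(x_\infty)]$ for every polynomial $f$, because
$\mc A_{a,b}\,p^k$ has mean zero under $\Beta(a,b)$. Lemma \ref{reg} with $k=1$
therefore gives
\[
\mc G(t+s;m)\le e^{-(a+b)s}\,\mc G(t;m),
\qquad |\mc G(t;m)-\mc G(t;m')|\le|m-m'|.
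\]
Moreover, $\mc G(\cdot\,;m)$ is continuous, since the diffusion has continuous
paths. So it crosses the level $\varepsilon$ at a unique time $t_\varepsilon>0$,
and it is strictly larger before that time and strictly smaller after it.

Fix $0<\delta<t_\varepsilon$. For $n$ large, \eqref{prof} shows that
$\frac1nd_K(\sigma^nP_{nt},\mun)$ exceeds $\varepsilon$ for all
$t\le t_\varepsilon-\delta$, and is below $\varepsilon$ at
$t=t_\varepsilon+\delta$. Hence
$t^n_{\mix}(\varepsilon;\sigma^n)/n\to t_\varepsilon$. \qed

\begin{thebibliography}{99}

\bibitem{AJX} E.~Aljovin, M.~Jara and Y.~Xiang,
\emph{Thermalization and convergence to equilibrium of the noisy voter model},
arXiv:2409.05722 (2024).

\bibitem{BD} R.~Bubley and M.~Dyer,
\emph{Path coupling: a technique for proving rapid mixing in Markov chains},
Proc. 38th IEEE Symposium on Foundations of Computer Science (1997), 223--231.

\bibitem{CL} P.~Caddeo and E.~Lubetzky,
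\emph{The noisy voter model with general initial conditions},
arXiv:2507.16188 (2025).

\bibitem{CS} P.~Clifford and A.~Sudbury,
\emph{A model for spatial conflict},
Biometrika \textbf{60} (1973), 581--588.

\bibitem{CPS} J.~T.~Cox, Y.~Peres and J.~E.~Steif,
\emph{Cutoff for the noisy voter model},
Ann. Appl. Probab. \textbf{26} (2016), 917--932.

\bibitem{DK} P.~Donnelly and T.~G.~Kurtz,
\emph{A countable representation of the Fleming--Viot measure-valued diffusion},
Ann. Probab. \textbf{24} (1996), 698--742.

\bibitem{EN} S.~N.~Ethier and M.~F.~Norman,
\emph{Error estimate for the diffusion approximation of the Wright--Fisher model},
Proc. Natl. Acad. Sci. USA \textbf{74} (1977), 5096--5098.

\bibitem{GGP} G.~Gackou, A.~Guillin and A.~Personne,
\emph{When can the discrete Moran process may be replaced by Wright--Fisher
diffusion?}, arXiv:1905.04040 (2019).

\bibitem{GM} B.~L.~Granovsky and N.~Madras,
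\emph{The noisy voter model},
Stochastic Process. Appl. \textbf{55} (1995), 23--43.

\bibitem{HL} R.~A.~Holley and T.~M.~Liggett,
\emph{Ergodic theorems for weakly interacting infinite systems and the voter
model}, Ann. Probab. \textbf{3} (1975), 643--663.

\bibitem{Kas} M.~J.~Kasprzak,
\emph{Diffusion approximations via Stein's method and time changes},
arXiv:1701.07633 (2017).

\bibitem{LLP} D.~A.~Levin, M.~J.~Luczak and Y.~Peres,
\emph{Glauber dynamics for the mean-field Ising model: cut-off, critical power
law, and metastability},
Probab. Theory Related Fields \textbf{146} (2010), 223--265.

\bibitem{PR} R.~Pymar and N.~Rivera,
\emph{Asymptotic behaviour of the noisy voter model density process},
Ann. Appl. Probab. \textbf{34} (2024), 4554--4594.

\end{thebibliography}

\end{document}
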